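\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\p}{\partial}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation and conventions}

\begin{document}

\noindent{\LARGE\bf Point symmetries and admissible transformations\\ of linear systems of partial differential equations\par}

\bigskip
\noindent{\small
Point symmetries of a linear system of partial differential equations are usually assumed to be fiber-preserving and affine in the dependent variables.
This is a theorem for scalar equations, whereas for systems it is a conjecture with known exceptions.
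We prove it for every determined analytic system in which no linear combination of the unknowns satisfies an ordinary differential equation.
The orders of the equations and the numbers of variables are arbitrary.
The result covers finite transformations between different linear systems and extends to equidimensional overdetermined systems.
We also show that an equidimensional system admits a nonlinear differential substitution into a linear system of no greater functional dimension
if and only if it has a Darboux integral.

\medskip\noindent
\emph{Keywords}: linear systems of partial differential equations, Lie symmetry, admissible transformation,
linearization, Darboux integral, characteristic variety\par}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Linear differential equations are among the oldest objects of group analysis \cite{BK,Olver,Ovs}.
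Their point symmetries, and the point transformations between them, are nearly always sought in the form
\begin{equation}\label{eq:affine}
\tilde x=X(x),\qquad \tilde u=H(x)u+h(x),
\end{equation}
where $x=(x^1,\dots,x^n)$ and $u=(u^1,\dots,u^m)$.
We call such transformations \emph{affine}.
The method of symmetry operators \cite{FN,Miller} relies on this ansatz.
So does the expectation that a transformation linearizing a nonlinear system \cite{KB} is essentially unique.

The ansatz has been justified for Lie symmetries of scalar partial differential equations,
by Ovsiannikov \cite{Ovs} in order two and by Bluman \cite{Bluman} in higher orders.
For systems, it appears in the standard monographs as a property of most linear systems or as a conjecture \cite{BA,BK,Ovs}.
Some exceptions are unavoidable, since the Cauchy--Riemann system admits the hodograph transformation.
The problem is to find the hypothesis under which the conjecture is true.

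Criteria for first-order systems with constant coefficients were given by Ovsiannikov \cite{Ovs93} and Chirkunov \cite{Chir}.
Linearity of generalized symmetries was proved for scalar equations under nondegeneracy conditions \cite{SS}
and for particular systems, such as the massless field equations \cite{PA}.
Finite transformations have been computed class by class, see, e.g., \cite{KS,PKE}.
We know of no general result for systems with variable coefficients.
The usual splitting with respect to the highest derivatives gives little
for systems of mixed order or with multiple characteristics.

Our first result solves the problem for determined systems.
A linear system is \emph{determined} if it has as many equations as unknowns
and there is no nontrivial linear differential identity between its equations.

\begin{theorem}\label{thm:det}
Let $\E$ be a determined linear system with analytic coefficients.
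Suppose that on no subdomain does $\E$ imply an equation
\[
Z^\mu a+b_{\mu-1}(x)Z^{\mu-1}a+\dots+b_0(x)a=0,\qquad a=c_1(x)u^1+\dots+c_m(x)u^m,
\]
where $\mu\geqslant0$, $(c_1,\dots,c_m)\ne0$, and $Z=\sum_i\zeta^i(x)\p_i$ is a nonzero vector field.
Then every point transformation of $\E$ to a linear system is affine.
In particular, all point symmetries of~$\E$, continuous or discrete, are affine.
\end{theorem}

The extension to overdetermined systems involves several notions that are made precise in Section~\ref{sec:modules}.
The \emph{dimension} $d$ of a system is the largest number of arguments of the arbitrary functions in its general solution.
The system is \emph{equidimensional} if every nonzero linear differential function of its solutions
still involves functions of $d$ arguments.
Determined systems are equidimensional with $d=n-1$.
A linear differential function is \emph{finite along a foliation}
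if, modulo the system, its iterated derivatives along the leaves span a finite-dimensional space over the functions of~$x$.

We call an equidimensional system \emph{singular} if, on some subdomain, one of the following holds.
\begin{itemize}\itemsep=0ex
\item[(S1)] A combination $\sum_ac_a(x)u^a$ with $c\ne0$ is finite along a foliation of codimension~$d$.
\item[(S2)] All the unknowns $u^a$ are finite along the same foliation by curves.
\end{itemize}
Otherwise the system is \emph{regular}.

\begin{theorem}\label{thm:point}
Every point transformation of a regular equidimensional linear system to a linear system is affine.
\end{theorem}

For transformations that may depend on derivatives and need not be invertible, we obtain a necessary and sufficient condition.
A \emph{Darboux integral} is a linear differential function, nonzero modulo the system,
that on every solution is constant along the leaves of a fixed foliation of codimension~$d$.

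\begin{theorem}\label{thm:subst}
The following are equivalent for an equidimensional linear system $\E$ of dimension~$d$.

(i) The system $\E$ has no Darboux integral on any subdomain.

(ii) Every differential substitution mapping $\E$ into a linear system of dimension at most~$d$ acts affinely on solutions.
\end{theorem}

The second variation of a nonlinear transformation is a bilinear differential operator that takes pairs of solutions to solutions.
Multiplying solutions adds their characteristic covectors, and this increases the dimension unless the characteristic variety is linear.
That observation alone does not cover even the heat equation, whose characteristic variety is a line.
We therefore apply it for all weightings of the derivatives.
A Newton polygon then shows that linearity for all weightings forces an ordinary differential equation.

Section~\ref{sec:modules} collects the required facts on modules over rings of differential operators.
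Products of solutions are studied in Section~\ref{sec:products}.
Theorem~\ref{thm:subst} is proved in Section~\ref{sec:subst}, and Theorems~\ref{thm:det} and~\ref{thm:point} in Section~\ref{sec:point}.
Section~\ref{sec:examples} contains a test for regularity and examples showing the role of each hypothesis.

\begin{notation}
All objects are local and holomorphic.
Real-analytic systems and transformations are covered as well,
because the multilinear operators extracted from them below extend to complex solutions.
The hypotheses must then be read over~$\mathbb C$.
After subtracting a particular solution, we take each linear system to be homogeneous.

A \emph{point transformation of $\E$ to $\tilde\E$}, or an \emph{admissible transformation},
is a local biholomorphism $\Phi\colon\tilde x=X(x,u)$, $\tilde u=U(x,u)$ with connected domain and the following property.
It maps the graph of a solution $h_0$ of $\E$ to the graph of a solution $\tilde h_0$ of~$\tilde\E$,
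and both $\Phi$ and $\Phi^{-1}$ map germs of solutions whose 1-jets are close to those of $h_0$ and~$\tilde h_0$, respectively, to germs of solutions.
\end{notation}

\section{Modules of linear systems and characteristic varieties}\label{sec:modules}

Let $\E$ be the system $Lu=0$, where $L$ is an $l\times m$ matrix of differential operators.
Given a subdomain of the domain of~$\E$, let $K$ be the algebraic closure of the field of meromorphic functions on it.
The derivations $\p_1,\dots,\p_n$ extend uniquely to~$K$.
Any finite set of elements of $K$ can be realized by holomorphic functions on a smaller domain.
Put
\[
D=K[\p_1,\dots,\p_n],\qquad M=D^{1\times m}/D^{1\times l}L.
\]
The left $D$-module $M$ consists of the linear differential functions modulo~$\E$.
We write $a[h]$ for the value of $a\in M$ on a solution~$h$,
and $M_0$ for the $K$-span of $u^1,\dots,u^m$ in~$M$.
The system \emph{has no algebraic equations} if $\dim_KM_0=m$.

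Unmarked tensor products are taken over~$K$, and vector fields act on them by the Leibniz rule.
Thus $M\otimes M$ is the module of bilinear differential functions of two solutions.
The \emph{left support} of $q\in N\otimes N'$ is the finite-dimensional space of all contractions $(\mathrm{id}\otimes\lambda)q$,
where $\lambda\colon N'\to K$ is $K$-linear.
The right support is defined similarly.

Riquier's existence theorem \cite{Seiler} gives the following fact.
\begin{itemize}
\item[(F1)]
If $a_1,\dots,a_k\in M$ are linearly independent over~$K$, then at every point $x_0$ outside a proper analytic subset
the tuple $(a_1[h](x_0),\dots,a_k[h](x_0))$ takes all values in $\mathbb C^k$ as $h$ runs through the germs of solutions.
\end{itemize}
In particular, an element of $M\otimes M$ that vanishes on all pairs of germs of solutions over an open set is zero.

Let $Z_1,\dots,Z_s$ be $K$-linearly independent vector fields with positive integer weights $w_1,\dots,w_s$.
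Suppose that each $[Z_i,Z_j]$ is a $K$-linear combination of fields $Z_k$ with $w_k<w_i+w_j$.
We call the ring $A\subseteq D$ generated by $K$ and these fields a \emph{weighted algebra}.
It is filtered by the weighted order, and $\gr A=K[p_1,\dots,p_s]$, where $p_i$ is the symbol $\sigma(Z_i)$.
Unless other weights are specified, $D$ carries the unit weights.

For a finitely generated $A$-module $N$ with a good filtration,
the \emph{characteristic variety} $\Ch N\subseteq K^s$ is the support of $\gr N$.
Its components are weighted cones, so they contain the origin.
Put $\dim N=\dim\Ch N$, and call the components of this dimension \emph{top components}.
A nonzero module is \emph{equidimensional} if all its nonzero submodules have the same dimension.
We use three standard results.
\begin{itemize}\itemsep=0ex
\item[(F2)]
The variety $\Ch N$ does not depend on the good filtration.
Induced filtrations on submodules are good, and $\Ch N=\Ch N'\cup\Ch(N/N')$ for $N'\subseteq N$.
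The variety $\Ch(Aa)$ is the common zero set of the symbols of the operators annihilating~$a$.
The number $\dim N$ is the exponent of growth of $\dim_KA_kU$,
where $A_k$ consists of the operators of order at most $k$ and $U$ is a finite-dimensional generating subspace.
Hence it does not depend on the weights. See \cite{Bjork}.
\item[(F3)]
The ideal of $\Ch N$ is closed under the Poisson bracket (Gabber \cite{Gabber}).
\item[(F4)]
For a finitely generated $D$-module $N$, one has $\mathrm{Ext}^j_D(N,D)=0$ if $j<n-\dim N$.
If $N$ is equidimensional, then all components of $\Ch N$ are top components
(Kashiwara and Gabber). See \cite[Appendix~IV]{Bjork}.
\end{itemize}

The dimension of $\E$ is $\dim M$; it does not change on passing to a subdomain.
The system is equidimensional if $M$ is equidimensional for every subdomain.

\begin{lemma}\label{lem:det}
A determined system with $M\ne0$ is equidimensional of dimension $n-1$.
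\end{lemma}

\begin{proof}
We have an exact sequence $0\to D^m\to D^m\to M\to0$, which stays exact when $K$ is extended.
The matrix $L$ is invertible over the skew field of fractions of~$D$.
Hence $M$ is a torsion module and $\dim M\leqslant n-1$.
Let $T\subseteq M$ be a submodule with $\dim T\leqslant n-2$.
By (F4), both $\mathrm{Hom}(T,D^m)$ and $\mathrm{Ext}^1(T,D^m)$ vanish.
Therefore $\mathrm{Hom}(T,M)=0$, and $T=0$.
\end{proof}

A foliation of codimension $d$ is given by independent commuting vector fields $X_1,\dots,X_{n-d}$.
An element $a\in M$ is finite along it if the elements $X^\alpha a$ span a finite-dimensional $K$-space.
It is a Darboux integral if $a\ne0$ and $X_ia=0$ for all~$i$.

\begin{lemma}\label{lem:darboux}
If a nonzero $a\in M$ is finite along a foliation of codimension~$d$, then $\E$ has a Darboux integral on a subdomain.
\end{lemma}

\begin{proof}
Arrange a basis of the span of the $X^\alpha a$ into a column~$e$.
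Then $X_ie=C_ie$ for some matrices $C_i$ over~$K$.
The identities $X_iX_je=X_jX_ie$ are the compatibility conditions of the system $X_iG=C_iG$.
By the Frobenius theorem, this system has an invertible matrix solution $G$ on a subdomain.
The entries of $G^{-1}e$ are Darboux integrals.
\end{proof}

\section{Products of solutions}\label{sec:products}

We first attach to each top component an order function that sees only this component.
This is an elementary form of algebraic microlocalization, cf.~\cite{Essen}.

\begin{lemma}\label{lem:order}
Let $N$ be a finitely generated module over a weighted algebra~$A$, and let $V$ be a top component of $\Ch N$ with ideal~$\mathfrak p$.
There are a submodule $N_V$ and an exhaustive separated $\mathbb Z$-filtration of $N/N_V$, compatible with that of~$A$, such that:

(i) the only associated prime of $\gr(N/N_V)$ is $\mathfrak p$;

(ii) if $a\in N$ and $V\subseteq\Ch(Aa)$, then $a\notin N_V$.

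\noindent
In particular, $\bigcap_VN_V=0$ if $N$ is equidimensional.
\end{lemma}

\begin{proof}
Fix a good filtration of $N$, with order function $\ord$ and $\ord0=-\infty$.
The set $\Sigma=\{P\in A\mid\sigma(P)\notin\mathfrak p\}$ is closed under multiplication. Define
\[
\delta(P,a)=\ord(Pa)-\ord P,\qquad \nu(a)=\inf_{P\in\Sigma}\delta(P,a).
\]
Let $P\in\Sigma$, $0\ne Q\in A$ and $k\geqslant1$.
The binomial formula gives $P^kQ=Q'P+(\mathrm{ad}\,P)^kQ$, where
\[
\ord Q'\leqslant(k-1)\ord P+\ord Q,\qquad \ord\big((\mathrm{ad}\,P)^kQ\big)\leqslant k\ord P+\ord Q-k.
\]
Consequently,
\begin{equation}\label{eq:ore}
\ord(P^kQa)-k\ord P-\ord Q\leqslant\max\{\delta(P,a),\,\ord a-k\}.
\end{equation}
Letting $k\to\infty$ and taking the infimum over~$P$, we get $\nu(Qa)\leqslant\nu(a)+\ord Q$.
For $Q\in\Sigma$ this is an equality, since the opposite inequality follows from the definition of~$\nu$.

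Now let $P,Q\in\Sigma$.
Then $\delta(P^kQ,b)\leqslant\delta(Q,b)$, while \eqref{eq:ore} bounds $\delta(P^kQ,a)$.
It follows that $\nu(a+b)\leqslant\max\{\nu(a),\nu(b)\}$.
Thus $N_V=\{a\mid\nu(a)=-\infty\}$ is a submodule, and $\nu$ defines a filtration of $N/N_V$ of the required kind.

Homogeneous polynomials outside $\mathfrak p$ act injectively on $\gr(N/N_V)$.
An associated prime $\mathfrak q$ of this graded module is homogeneous and is the annihilator of the symbol of some~$a$.
Hence $\mathfrak q\subseteq\mathfrak p$.
The zero set of $\mathfrak q$ lies in $\Ch(Aa)$, whose dimension is at most $\dim V$.
Therefore $\mathfrak q=\mathfrak p$.

If $V\subseteq\Ch(Aa)$, then $\mathfrak p$ is a minimal prime of $\gr(Aa)$ for the induced good filtration.
So some $b\in Aa$ has a symbol with annihilator~$\mathfrak p$.
Then $\nu(b)=\ord b$, and thus $a\notin N_V$.
This proves (ii). It also shows that $N_V\ne N$, which completes~(i).
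\end{proof}

\begin{lemma}\label{lem:sum}
Let $N$ and $N'$ be finitely generated $A$-modules of dimension~$d$, with top components $V$ and~$V'$.
If $0\ne q\in(N/N_V)\otimes(N'/N'_{V'})$, then $V+V'\subseteq\Ch(Aq)$.
If in addition $\dim Aq\leqslant d$, then $V=V'$, and $V$ is a linear subspace.
\end{lemma}

\begin{proof}
Let $G$ and $G'$ be the graded modules from Lemma~\ref{lem:order}, and let $\mathfrak p$ and $\mathfrak p'$ be their associated primes.
The annihilators of the powers of $\mathfrak p$ form an increasing exhaustive chain in~$G$.
Its successive quotients are torsion-free over the coordinate ring $K[V]$.
The same holds for~$G'$.

Since $K$ is algebraically closed, $K[V]\otimes K[V']$ is a domain.
The tensor product of torsion-free modules over $K[V]$ and $K[V']$ is torsion-free over this domain,
because finitely generated torsion-free modules embed in free ones.
Hence a polynomial in $(p,p')$ that does not vanish identically on $V\times V'$ acts injectively on $G\otimes G'$.

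The graded module of the tensor product filtration is $G\otimes G'$.
Choosing bases of the two supports of $q$ adapted to the filtrations, we see that $q$ has a nonzero symbol $\bar q$ in it.
The field $Z_i$ acts on $G\otimes G'$ as $p_i+p_i'$.
So $Pq=0$ implies $\sigma(P)(p+p')\,\bar q=0$, and then $\sigma(P)$ vanishes on $V+V'$.
This proves the inclusion.

Suppose that $\dim Aq\leqslant d$.
The closure of $V+V'$ is irreducible, has dimension at most~$d$, and contains $V$ and~$V'$.
Hence $V=V'$ and $V+V\subseteq V$.
Together with a vector, $V$ contains all its positive integer multiples, and therefore the line through it.
\end{proof}

\begin{corollary}\label{cor:linear}
Let $N$ and $N'$ be equidimensional $A$-modules of dimension~$d$.
Let $0\ne q\in N\otimes N'$ have left support $U$ and satisfy $\dim Aq\leqslant d$.
Then all top components of $\Ch(AU)$ are linear subspaces.
\end{corollary}

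\begin{proof}
We may assume that $N=AU$. Let $V$ be a top component.
Since $U\not\subseteq N_V$, the image of $q$ in $(N/N_V)\otimes N'$ is nonzero.
The module $N'$ embeds in the sum of its quotients $N'/N'_{V'}$.
Hence Lemma~\ref{lem:sum} applies for some~$V'$.
\end{proof}

The next statement is the core of the paper.
The slope in its proof is analogous to the slopes of irregular singularities \cite{Katz,Laurent}.

\begin{proposition}\label{pro:key}
Let $M$ be an equidimensional $D$-module of dimension~$d$, let $W$ be a top component of $\Ch M$,
and let $q\in M\otimes M$ satisfy $\dim Dq\leqslant d$.
Then for every $K$-linear $\lambda\colon M\to K$ vanishing on~$M_W$,
the element $(\mathrm{id}\otimes\lambda)q$ is finite along a foliation of codimension~$d$.
\end{proposition}

\begin{proof}
The cases $d=0$ and $d=n$ are trivial, so let $0<d<n$.
Let $q'$ be the image of $q$ in $M\otimes(M/M_W)$.
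The elements in question form the left support $U$ of~$q'$, and we may assume that $U\ne0$.
Put $N=DU$.

\emph{Step 1: the foliation.}
For each top component $V$ of $\Ch N$, the image of $q'$ in $(N/N_V)\otimes(M/M_W)$ is nonzero.
By Lemma~\ref{lem:sum}, $V=W$ and $W$ is linear.
Then (F4) gives $\Ch N=W$.
After renumbering the variables, $W$ is the common zero set of the symbols of the vector fields
\[
X_i=\p_i+\sum_{j=1}^dc_{ij}Y_j,\quad i=1,\dots,n-d,\qquad\text{where}\quad Y_j=\p_{n-d+j},\quad c_{ij}\in K.
\]
The commutator $[X_i,X_k]$ is a combination of the~$Y_j$, and by (F3) its symbol vanishes on~$W$.
Hence it is zero, and the fields $X_i$ define a foliation of codimension~$d$.

Let $B=K[Y_1,\dots,Y_d]$, and denote the symbols of the $Y_j$ collectively by~$p_Y$.
The symbols of the $X_i$ act nilpotently on $\gr N$ for a good filtration.
So $\gr N$ is finitely generated over $K[p_Y]$, and $N$ is finitely generated over~$B$.
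The symbol of a nonzero element of $B$ does not vanish identically on~$W$, and $N_W=0$.
By Lemma~\ref{lem:order}, both $N$ and $M/M_W$ are torsion-free over~$B$.

Fix $X=X_i$ and let $A=B[X]$.
Each $[X,Y_j]$ is a combination of $Y_1,\dots,Y_d$.
Hence $A$ is a weighted algebra for any weight $w_X$ of $X$ and any common weight $w_Y$ of the~$Y_j$.
A nonzero finitely generated $A$-submodule of $N$ or $M/M_W$ contains a copy of~$B$ and grows no faster than~$M$.
It is therefore equidimensional of dimension~$d$.
Also $\dim Aq'\leqslant d$.
Applying Corollary~\ref{cor:linear} to the $A$-modules generated by the two supports of~$q'$, we conclude that
\begin{equation}\label{eq:allweights}
\text{for all $(w_X,w_Y)$, the top components of $\Ch(AU)\subset K^{d+1}$ are hyperplanes.}
\end{equation}
For $w_X=w_Y=1$, the good filtration of $N$ over $D$ is also good over~$A$.
In this case $\Ch(AU)\subseteq\{p_X=0\}$, where $p_X=\sigma(X)$.

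\emph{Step 2: the slope is zero.}
Let $\mathbb B$ be the skew field of fractions of~$B$.
The order and the symbol extend multiplicatively to maps $\deg\colon\mathbb B^\times\to\mathbb Z$ and $\sigma\colon\mathbb B^\times\to K(p_Y)^\times$.
The derivation $b\mapsto[X,b]$ extends to~$\mathbb B$ and does not increase $\deg$.
The ring $\mathbb B[X]$ acts on the finite-dimensional $\mathbb B$-space $\mathbb B\otimes_BN$, which contains~$N$.

Take a nonzero $a\in U$, and let
\[
T=X^\mu-\sum_{k<\mu}b_kX^k\in\mathbb B[X]
\]
be the monic operator of least degree annihilating~$a$. Define
\[
\theta=\max\Big\{0,\ \max_{k<\mu}\frac{\deg b_k}{\mu-k}\Big\}.
\]
Suppose that $\theta>0$, and choose coprime weights with $w_X/w_Y=\theta$.
The weighted symbol extends to a multiplicative map $\sigma\colon\mathbb B[X]\to K(p_Y)[p_X]$.
By the choice of~$\theta$, the polynomial $\sigma(T)$ is monic of degree $\mu$ in $p_X$ and differs from~$p_X^\mu$.
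So it has an irreducible factor other than~$p_X$.
Clearing denominators in this factor gives an irreducible $g\in K[p_X,p_Y]$ that involves $p_X$ and is not proportional to~$p_X$.

If $P\in A$ annihilates~$a$, then division with remainder gives $P=P'T$ with $P'\in\mathbb B[X]$.
By Gauss's lemma, $g$ divides $\sigma(P)$.
Hence $\{g=0\}$ lies in $\Ch(Aa)$ and is a top component of $\Ch(AU)$.
By~\eqref{eq:allweights}, $g$ is a linear form.
It involves both $p_X$ and $p_Y$ and is weighted homogeneous, so $w_X=w_Y=1$.
This contradicts the last assertion of Step~1.
Therefore $\theta=0$.

\emph{Step 3: finiteness.}
We now have $\deg b_k\leqslant0$ for all~$k$.
By induction on~$j$, the coordinates of $X^ja$ with respect to the $\mathbb B$-independent elements $a,Xa,\dots,X^{\mu-1}a$
all have degree at most zero.

The module $Aa\subseteq N$ is finitely generated over~$B$.
Choose a common right denominator $s\in B\setminus\{0\}$ for the coordinates of its generators.
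Multiplying coordinates by $s$ on the right embeds $Aa$ into $B^\mu$ as a left $B$-module.
The images of the $X^ja$ have order at most $\deg s$.
Hence the $X^ja$ span a finite-dimensional $K$-space.

Thus $a$ satisfies a monic equation over~$K$, of some order $\mu_i$, in each~$X_i$.
The fields $X_i$ commute.
Induction on $|\alpha|$ shows that all $X^\alpha a$ lie in the span of those with $\alpha_i<\mu_i$ for every~$i$.
\end{proof}

\section{Differential substitutions}\label{sec:subst}

A \emph{differential substitution} is a map
\[
\tilde x=X[u],\qquad \tilde u=U[u],
\]
whose components are holomorphic functions of $x$ and finitely many derivatives of~$u$.
It is defined near the jet of a solution $h_0$ at a point, and $x\mapsto X[h_0](x)$ must be locally invertible.
The number of components of $\tilde u$ is arbitrary.
The substitution \emph{maps $\E$ into $\tilde\E$} if it takes germs of solutions with nearby jets to germs of solutions.

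We change the variables $\tilde x$ so that $X[h_0](x)=x$.
For a germ $h$ of a solution and small~$\varepsilon$, the image of $h_0+\varepsilon h$ is then a convergent series
\begin{equation}\label{eq:series}
\tilde h_0+\varepsilon Q_1[h]+\varepsilon^2Q_2[h]+\cdots,
\end{equation}
where $Q_k$ is a homogeneous differential polynomial of degree~$k$.
The substitution \emph{acts affinely on solutions} if $Q_k[h]=0$ for all solutions $h$ and all $k\geqslant2$.

\begin{proof}[Proof of Theorem~\ref{thm:subst}]
Suppose that $a$ is a Darboux integral for the fields $X_1,\dots,X_{n-d}$.
The substitution $\tilde x=x$, $\tilde u=a[u]^2$ maps $\E$ into the system $X_i\tilde u=0$, $i=1,\dots,n-d$.
This system has dimension~$d$, and $Q_2[h]=a[h]^2$ does not vanish identically.
Hence (ii) implies~(i).

Assume (i), and let a substitution map $\E$ into a system $\tilde\E\colon\tilde L\tilde u=0$ of dimension at most~$d$.
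Since $\tilde\E$ is linear, every $Q_k$ in~\eqref{eq:series} maps solutions to solutions, and so does its polarization.
Fix $k\geqslant2$ and a solution $h$ on a subdomain, and insert $h$ into $k-2$ arguments of the polarization.
We obtain a tuple $q=(q^b)$ of elements of $M\otimes M$ over this subdomain.

By (F1), $\tilde Lq=0$.
Thus the $q^b$ generate a quotient of the module of~$\tilde\E$, and $\dim Dq^b\leqslant d$.
By Proposition~\ref{pro:key} and Lemma~\ref{lem:darboux}, the image of $q^b$ in $M\otimes(M/M_W)$ is zero for each top component~$W$.
Since $\bigcap_WM_W=0$, we get $q=0$.
Therefore $Q_k[h]=q[h,h]=0$.
\end{proof}

Theorem~\ref{thm:subst} applies in particular to contact symmetries and to characteristics of generalized symmetries,
since both are substitutions mapping $\E$ into itself.

\section{Admissible point transformations}\label{sec:point}

We first reduce the problem for finite transformations to a linear one.
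This step does not require equidimensionality.
A \emph{quadratic symmetry} of $\E$ is a vector field
$\sum_i\xi^i(x,u)\p_i+\sum_a\eta^a(x,u)\p_{u^a}$,
where the $\xi^i$ are linear forms and the $\eta^a$ are quadratic forms in~$u$, such that the characteristic
\[
Q[u]=\eta(x,u)-\sum_i\xi^i(x,u)\,\p_iu
\]
maps solutions to solutions.

\begin{proposition}\label{pro:quadratic}
Let $\E$ be a linear system without algebraic equations.
It has a non-affine point transformation to a linear system if and only if it has a nonzero quadratic symmetry on a subdomain.
It has such a transformation with $X_u\not\equiv0$ if and only if it has such a symmetry with $\xi\ne0$.
\end{proposition}

\begin{proof}
Let $\Phi$ be a non-affine point transformation of $\E$ to~$\tilde\E$.
Either $X_u\not\equiv0$, or $X_u\equiv0$ and $U_{uu}\not\equiv0$.
By (F1), the graphs of the solutions close to $h_0$ cover an open set.
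We may therefore assume that the graph of $h_0$ passes through a point where $X_u\ne0$ in the first case, or $U_{uu}\ne0$ in the second.

Affine transformations map linear systems to linear systems.
Composing $\Phi$ with them, we achieve $h_0=\tilde h_0=0$, $X(x,0)=x$ and $U_u(x,0)=\mathrm{id}$. Then
\[
X=x+\xi(x,u)+O(|u|^2),\qquad U=u+\eta(x,u)+O(|u|^3),
\]
where $\xi$ is linear and $\eta$ is quadratic in~$u$.
We have $\xi\ne0$ in the first case and $\eta\ne0$ in the second.
The image of the solution $\varepsilon h$ is $\varepsilon h+\varepsilon^2Q[h]+O(\varepsilon^3)$.
Hence both $h$ and $Q[h]$ solve~$\tilde\E$.
The same expansion for $\Phi^{-1}$ shows that every solution of $\tilde\E$ solves~$\E$.
So $(\xi,\eta)$ is a quadratic symmetry.

Conversely, let $r$ be at least the order of~$\E$.
Outside a proper analytic subset, the $r$-jets of solutions form a vector subbundle of the jet space.
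At the jet of a solution~$h$, the prolongation of a quadratic symmetry is the sum of the jet of $Q[h]$ and a combination of total derivatives.
It is thus tangent to the subbundle, and its flow consists of point symmetries of~$\E$.
If all of them are affine, then $(\xi,\eta)=0$. If all of them preserve the fibers, then $\xi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:point}]
A regular system has no algebraic equations, since the zero element of $M$ is finite along any foliation.
By Proposition~\ref{pro:quadratic}, it suffices to show that every quadratic symmetry vanishes.
Regard $\xi^i$ as an element of $M_0$ and $\eta^a$ as a symmetric element of $M_0\otimes M_0$.
The polarization of the characteristic has the components
\[
q^a=\eta^a-\frac12\sum_i\big(\xi^i\otimes\p_iu^a+\p_iu^a\otimes\xi^i\big).
\]
By (F1), $Lq=0$, and hence $\dim Dq^a\leqslant d$.

Let $W$ be a top component of $\Ch M$, and let $\lambda$ vanish on $M_0+M_W$. Then
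\[
(\mathrm{id}\otimes\lambda)q^a=-\frac12\sum_i\lambda(\p_iu^a)\,\xi^i\in M_0.
\]
By Proposition~\ref{pro:key}, this element is finite along a foliation of codimension~$d$.
It is zero because (S1) fails.

Suppose that $\xi\ne0$.
Write $\xi^i=\sum_b\xi^i_bu^b$ and choose $b$ such that $Z=\sum_i\xi^i_b\p_i\ne0$.
We have shown that $\lambda(Zu^a)=0$ for all the above~$\lambda$, that is, $Zu^a\in M_0+M_W$.
Since $M_W$ is a submodule, $Z^jM_0\subseteq M_0+M_W$ for all $j$ and all~$W$.
The span of all $Z^jM_0$ therefore embeds in the finite-dimensional space $\bigoplus_W(M_0+M_W)/M_W$.
This is (S2), a contradiction. Hence $\xi=0$.

Now $q^a=\eta^a\in M_0\otimes M_0$, so every contraction of $q^a$ lies in~$M_0$.
By Proposition~\ref{pro:key} and the failure of (S1), the image of $q^a$ in $M\otimes(M/M_W)$ is zero for each~$W$.
Thus $\eta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
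The hypothesis with $\mu=0$ shows that $M\ne0$.
By Lemma~\ref{lem:det}, the system is equidimensional with $d=n-1$.
A foliation of codimension $n-1$ is generated by one vector field.
So each of (S1) and (S2) yields an equation of the excluded form, and Theorem~\ref{thm:point} applies.
\end{proof}

\begin{corollary}
(i) Every Lie-symmetry vector field of a regular equidimensional system has the form
$\sum_i\xi^i(x)\p_i+\sum_a\big(\sum_b\eta^a_b(x)u^b+\chi^a(x)\big)\p_{u^a}$, where $\chi$ is a solution.

(ii) If a point transformation maps a nonlinear system to a regular equidimensional linear system,
then it is the only linearizing point transformation near the same solution, up to composition with transformations~\eqref{eq:affine}.
\end{corollary}

\begin{proof}
For (i), apply Theorem~\ref{thm:point} to the flow of the field; $\chi$ is the value of the characteristic on the zero solution.
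For (ii), apply it to the transition map between two linearizations.
\end{proof}

\section{Criteria of regularity and examples}\label{sec:examples}

The hypotheses can often be read off from a single weighted symbol.

\begin{corollary}\label{cor:test}
Let $\E$ be equidimensional of dimension~$d$.
Suppose that, for some weights of $\p_1,\dots,\p_n$, no top component of $\Ch M$ is a linear subspace.
Then $\E$ has no Darboux integrals.

Suppose in addition that $\E$ has no algebraic equations, and that either $d=n-1$
or the characteristic variety for the unit weights lies in no hyperplane.
Then $\E$ is regular.
\end{corollary}

\begin{proof}
The assumptions on the characteristic varieties persist under extension of~$K$, and hence on subdomains.
If $a$ is a Darboux integral, then $a\otimes a$ is annihilated by $n-d$ independent vector fields.
So $\dim D(a\otimes a)\leqslant d$.
By Corollary~\ref{cor:linear}, the top components of $\Ch(Da)$ are linear.
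They are also top components of $\Ch M$, a contradiction.

In the absence of algebraic equations, Lemma~\ref{lem:darboux} now excludes (S1).
For $d=n-1$, condition (S2) implies (S1).
For any~$d$, condition (S2) gives for each $u^a$ an annihilating operator whose unit-weight symbol is a power of the same linear form.
Then $\Ch M$ lies in a hyperplane.
\end{proof}

\begin{example}
Let $L$ be square, with weighted orders $\ord L_{ij}\leqslant s_i+t_j$.
Let $\Delta(x,p)$ be the determinant of the matrix of the symbols of weights $s_i+t_j$.
If $\Delta\ne0$, then the system is determined and $\Ch M\subseteq\{\Delta=0\}$.
Thus Corollary~\ref{cor:test} applies whenever $\Delta$ has no linear factor over~$K$.
This covers the Dirac equation in four dimensions, the nondegenerate Lam\'e system with $n\geqslant3$,
and the nonstationary Stokes system in three space dimensions.
Arbitrary analytic terms of lower weight may be added, provided that no algebraic equations arise.

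It also covers every evolution system $u_t=P(t,y,\p_y)u$ of order $r\geqslant2$ with $\det\sigma(P)\not\equiv0$.
Give $\p_t$ the weight $r$ and the other derivatives the weight one. Then $\Delta=\det(p_t-\sigma(P))$.
A linear factor would be weighted homogeneous, so it would be $p_t$ or a linear form in~$p_y$.
The first is excluded by $\det\sigma(P)\not\equiv0$, and the second because $\Delta$ is monic in~$p_t$.
\end{example}

\begin{example}
Condition (S1) must be excluded even for second-order systems.
The determined system
\[
u_{tt}=0,\qquad v_{tt}+u_{ty}=0
\]
admits the field $u\p_t$.
Indeed, its characteristic $(Q^1,Q^2)=(-uu_t,-uv_t)$ satisfies $Q^1_{tt}=0$ and $Q^2_{tt}=2u_tu_{ty}=-Q^1_{ty}$ on solutions.
The Cauchy--Riemann system satisfies (S1) with a complex vector field.
This is why the hypotheses must be read over~$\mathbb C$.
\end{example}

\begin{example}
Condition (S2) must be excluded for overdetermined systems.
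The system $u_t=u_{yy}$, $u_z=0$ is equidimensional of dimension one and has no Darboux integrals.
It admits the non-affine field $u\p_z$, whose flow fixes every solution.
\end{example}

\begin{example}
The hypotheses of Theorems~\ref{thm:point} and~\ref{thm:subst} differ.
The wave equation $u_{xy}=0$ is regular, since its characteristic variety is not contained in a line.
So its point transformations to linear equations are affine.
It has the Darboux integral~$u_x$, and it admits the nonlinear contact transformation
$\tilde x=u_x$, $\tilde y=y$, $\tilde u=u-xu_x$.
\end{example}

\begin{example}\label{ex:mixed}
Equidimensionality cannot be dropped. Consider the system
\[
u_y=u_{xx},\qquad u_z=u_{xxx},\qquad 2v_z-3v_{xy}+v_{xxx}=0.
\]
The unknowns $u$ and $v$ generate modules of dimensions one and two.
A direct computation shows that $u^2$ solves the third equation, so $(u,v)\mapsto(u,v+u^2)$ is a symmetry.

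Nevertheless, no combination of $u$ and $v$ satisfies an ordinary differential equation.
To see this, put $e_s=\exp(sx+s^2y+s^3z)$. Both $(e_s,0)$ and $(0,e_s)$ are solutions.
For a nonzero function $c$ and a nonzero vector field~$Z$,
the expressions $e_s^{-1}Z^k(ce_s)$ are polynomials in $s$ of strictly increasing degrees.
They are therefore linearly independent over~$K$.
\end{example}

\section{Conclusion}

For determined analytic systems, the affine ansatz for point symmetries and admissible transformations
can fail only if a linear combination of the unknowns satisfies an ordinary differential equation.
For equidimensional overdetermined systems, it can fail only under (S1) or (S2).
Once derivatives are allowed in the transformations, Darboux integrals are exactly the obstruction.

Singularity is necessary for the existence of non-affine point transformations but not sufficient,
as the equation $u_{ttt}=0$ shows.
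Proposition~\ref{pro:quadratic} reduces the question for any given singular system without algebraic equations to linear determining equations.
We have not classified the singular systems for which these equations have nonzero solutions.
Two further problems remain open.
One is to describe the nonlinear symmetries that couple parts of different dimensions, as in Example~\ref{ex:mixed}.
The other is to extend the results to smooth coefficients, where the field $K$ is not available.

\end{document}
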